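# The additivity of Menger's property beyond groupwise density, and unions of splittable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zdomskyy proved that the additivity number $\operatorname{add}(\mathrm{Men})$ of Menger's property is at least $\mathfrak g$, so that $\max\{\mathfrak b,\mathfrak g\}\le\operatorname{add}(\mathrm{Men})\le\operatorname{cf}(\mathfrak d)$. We prove a new lower bound in ZFC and show that it can exceed $\max\{\mathfrak b,\mathfrak g\}$ by an arbitrary amount. This answers a question of Tsaban. In fact, every admissible triple of values of $\mathfrak b,\operatorname{add}(\mathrm{Men}),\mathfrak d$ is consistent with $\mathfrak g=\aleph_1$. We also settle the finite union problem for splittability. The property $\mathrm{Split}(\Lambda,\Lambda)$ is not preserved by finite unions under CH, whereas its Borel version is preserved by finite unions in ZFC.

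## 1. Introduction

A space $X$ is *Menger* if for every sequence $(\mathcal U_n)_{n\in\omega}$ of open covers there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal V_n$ covers $X$. Let $\operatorname{add}(\mathrm{Men})$ be the least number of Menger subspaces of $\omega^\omega$ whose union is not Menger. This is a regular uncountable cardinal.

A cover is *large* if every point lies in infinitely many of its members. A space satisfies $\mathrm{Split}(\Lambda,\Lambda)$ if every large open cover contains two disjoint large covers. The property $\mathrm{Split}(\mathcal B_\Lambda,\mathcal B_\Lambda)$ is defined in the same way for countable Borel covers.

We use the standard cardinals $\mathfrak b,\mathfrak d,\mathfrak g,\mathfrak r,\mathfrak u,\mathfrak c$; see [3]. For $a\in[\omega]^\omega$, let $e_a$ be its increasing enumeration. A *block map* is a nondecreasing surjection $\pi:\omega\to\omega$. Its fibres form a partition of $\omega$ into finite intervals.

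A family $\mathcal D\subseteq[\omega]^\omega$ is *open* if it is closed under infinite almost subsets. It is *groupwise dense* if it is open and, for every block map $\pi$, it contains $\pi^{-1}[b]$ for some infinite $b$. The cardinal $\mathfrak g$ is the least number of groupwise dense families with empty intersection.

### Previously known results

The bounds $\mathfrak b\le\operatorname{add}(\mathrm{Men})\le\operatorname{cf}(\mathfrak d)$ appear in Bartoszyński–Shelah–Tsaban [1]. The main theorem of Zdomskyy [12] says that, in a hereditarily Lindelöf space, a union of fewer than $\mathfrak g$ Menger subspaces is Menger. Tsaban and Zdomskyy [11] gave a shorter proof. To my knowledge, the resulting estimate
$$\max\{\mathfrak b,\mathfrak g\}\le\operatorname{add}(\mathrm{Men})\le\operatorname{cf}(\mathfrak d)$$
has remained the best one. Tsaban asked whether the first inequality can be strict ([9, Problem 2.10]; also [10]). Mildenberger, Shelah and Tsaban [7] obtained a separation of this kind for unions of families that are not finitely dominating. That does not answer the question, because Menger sets can be finitely dominating.

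Zdomskyy [12] also proved that, under $\mathfrak u<\mathfrak g$, the property $\mathrm{Split}(\Lambda,\Lambda)$ coincides with the Hurewicz property for sets of reals. It is therefore consistently preserved by finite unions. Whether this is provable in ZFC is Problem 1 of [12]. It is repeated in [10] and, together with its Borel version, in [9, Problem 2.20].

### New results

**Definition.** An open family $\mathcal D\subseteq[\omega]^\omega$ is *uniformly groupwise dense* if for every block map $\pi$ there is $g\in\omega^\omega$ such that
$$\pi^{-1}[b]\in\mathcal D\quad\text{for every }b\in[\omega]^\omega\text{ with }g\le^*e_b .$$
Let $\mathfrak g_{\rm u}$ be the least number of uniformly groupwise dense families with empty intersection.

**Theorem A.** *Every Lindelöf space that is a union of fewer than $\mathfrak g_{\rm u}$ Menger subspaces is Menger. Moreover,*
$$\max\{\mathfrak b,\mathfrak g\}\le\mathfrak g_{\rm u}\le\operatorname{add}(\mathrm{Men}).$$

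The next theorem shows that this is a strict improvement.

**Theorem B.** *Let $\kappa\le\mu$ be regular uncountable cardinals, and let $\lambda\ge\mu$ satisfy $\lambda^{<\mu}=\lambda$. There is a ccc forcing extension in which*
$$\mathfrak g=\aleph_1,\qquad\mathfrak b=\kappa,\qquad\mathfrak g_{\rm u}=\operatorname{add}(\mathrm{Men})=\mu,\qquad\mathfrak d=\mathfrak c=\lambda .$$

Taking $\kappa<\mu$ answers Tsaban's question. Over a model of GCH, the hypothesis on $\lambda$ is just $\mu\le\operatorname{cf}(\lambda)$. So the known restrictions on the triple $(\mathfrak b,\operatorname{add}(\mathrm{Men}),\mathfrak d)$ are the only ones. In particular, Shelah's inequality $\mathfrak g\le\mathfrak b^+$ [8] has no analogue for $\mathfrak g_{\rm u}$ or for $\operatorname{add}(\mathrm{Men})$.

**Theorem C.** *Assume $\mathfrak d=\mathfrak r=\mathfrak c$, as holds under CH or MA. Then there are two sets of reals satisfying $\mathrm{Split}(\Lambda,\Lambda)$ whose union does not satisfy it.*

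Together with [12], this shows that preservation of $\mathrm{Split}(\Lambda,\Lambda)$ by finite unions is independent of ZFC.

**Theorem D (ZFC).** *Let $X_0,X_1$ be sets of reals.*

1. *If both satisfy $\mathrm{Split}(\mathcal B_\Lambda,\mathcal B_\Lambda)$, then so does $X_0\cup X_1$.*
2. *If both satisfy $\mathrm{Split}(\Lambda,\Lambda)$ and neither has a Borel map onto $2^\omega$, then $X_0\cup X_1$ satisfies $\mathrm{Split}(\Lambda,\Lambda)$. This applies in particular to sets of size less than $\mathfrak c$.*

Theorems C and D answer both parts of [9, Problem 2.20].

## 2. Proof of Theorem A

Uniformly groupwise dense families are groupwise dense, so $\mathfrak g\le\mathfrak g_{\rm u}$. Given fewer than $\mathfrak b$ uniformly groupwise dense families, apply the definition to each with $\pi=\mathrm{id}$. Any set whose enumeration dominates all the resulting functions belongs to every one of the families. Thus $\mathfrak b\le\mathfrak g_{\rm u}$.

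We use the following standard observation, which goes back to Hurewicz.

**Lemma 1.** *Let $Y$ be Menger. Let $h_x\in\omega^\omega$, for $x\in Y$, be such that all the sets $\{x:h_x(j)\le m\}$ are open. Then there is $g\in\omega^\omega$ with $g\not\le^*h_x$ for all $x\in Y$.*

*Proof.* For each $j$, the sets $\{x:h_x(j)<m\}$, $m\in\omega$, form an increasing open cover of $Y$. Partition $\omega$ into infinitely many infinite sets, and apply the Menger property to the covers indexed by each piece. This gives $g$ such that, for each $x$, every piece contains some $j$ with $h_x(j)<g(j)$. ∎

Let $X=\bigcup_{i<\nu}X_i$ be Lindelöf, with each $X_i$ Menger, and let $(\mathcal U_n)$ be a sequence of open covers of $X$. Choose countable subcovers $\{U^n_m:m\in\omega\}\subseteq\mathcal U_n$. For $x\in X$ and $a\in[\omega]^\omega$ put
$$f_x(n)=\min\{m:x\in U^n_m\},\qquad a^+(n)=\min\{k\in a:k>n\}.$$
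Following [11], consider the families
$$\mathcal D_i=\{a\in[\omega]^\omega:\ a^+\not\le^*f_x\text{ for all }x\in X_i\}.$$

**Claim.** *Each $\mathcal D_i$ is uniformly groupwise dense.*

*Proof.* If $a'\subseteq^*a$, then $a^+\le^*(a')^+$. Hence $\mathcal D_i$ is open.

Fix a block map $\pi$ and let $t_k=\max\pi^{-1}(k)$. Define
$$F_x(k)=k+\max\{f_x(n):n\le t_k\},\qquad h_x(j)=F_x^{\,j}(j),$$
where $F_x^{\,j}$ is the $j$-th iterate. The function $F_x$ is increasing, and $F_x(k)\ge k$.

For fixed $x$ and $j$, the set of all $y$ with $f_y(n)\le f_x(n)$ for every $n\le t_{h_x(j)}$ is an open neighbourhood of $x$. For such $y$ we have $F_y(k)\le F_x(k)$ for all $k\le h_x(j)$, and therefore $h_y(j)\le h_x(j)$. So Lemma 1 applies to $X_i$ and gives $g$ with $g\not\le^*h_x$ for all $x\in X_i$.

Let $g\le^*e_b$ and $a=\pi^{-1}[b]$. Suppose that $a^+\le^*f_x$ for some $x\in X_i$. We have
$$a^+(t_{e_b(j)})=\min\pi^{-1}(e_b(j+1))\ge e_b(j+1).$$
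Hence there is $j_0$ with $e_b(j+1)\le F_x(e_b(j))$ for all $j\ge j_0$. For $j\ge e_b(j_0)$ it follows that
$$e_b(j)\le F_x^{\,j-j_0}(e_b(j_0))\le F_x^{\,j}(j)=h_x(j).$$
Thus $g\le^*h_x$, a contradiction. So $a\in\mathcal D_i$. ∎

If $a\in\bigcap_{i<\nu}\mathcal D_i$, then the finite families $\{U^n_m:m<a^+(n)\}$ together cover $X$. Applied to the non-Menger space $\omega^\omega$, written as a union of singletons, this shows that $\mathfrak g_{\rm u}$ is well defined. In general, such an $a$ exists whenever $\nu<\mathfrak g_{\rm u}$, and then $X$ is Menger. This proves Theorem A. ∎

## 3. Proof of Theorem B

Uniformity allows us to use a different block map for each family. Consider the following statement.

> $P(\nu)$: There are block maps $\pi_i$ ($i<\nu$) such that, for every sequence $(g_i)_{i<\nu}$ in $\omega^\omega$, some $a\in[\omega]^\omega$ satisfies $g_i\le^*e_{\pi_i[a]}$ for all $i<\nu$.

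**Lemma 2.** *$P(\nu)$ implies $\nu<\mathfrak g_{\rm u}$.*

*Proof.* Let $\mathcal D_i$ ($i<\nu$) be uniformly groupwise dense. Choose $g_i$ as in the definition for $\mathcal D_i$ and $\pi_i$, and take $a$ from $P(\nu)$. Then $a\subseteq\pi_i^{-1}[\pi_i[a]]\in\mathcal D_i$, so $a\in\mathcal D_i$ for every $i$. ∎

We force $P(\nu)$ for all $\nu<\mu$ with Cohen-generic block maps, and show that the Cohen reals remain unbounded. This strategy is modelled on the Fleissner–Miller construction of a $Q$-set concentrated on a countable set [4]. At the end we add $\aleph_1$ random reals to obtain $\mathfrak g=\aleph_1$.

### 3.1. The single step

Let $\delta$ be an ordinal, and for $i<\delta$ let $\pi_i$ be a block map and $g_i\in\omega^\omega$. For $s\in2^{<\omega}$ write $\pi_i[s]=\{\pi_i(n):s(n)=1\}$.

The poset $\mathbb Q((\pi_i,g_i)_{i<\delta})$ has underlying set $2^{<\omega}\times[\delta]^{<\omega}$. We call $s$ the *stem* of $(s,E)$. Put $(t,F)\le(s,E)$ if $t\supseteq s$, $F\supseteq E$, and for every $i\in E$,
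$$k\ge g_i\bigl(|\pi_i[t]\cap k|\bigr)\qquad\text{for all }k\in\pi_i[t]\setminus\pi_i[s].\tag{1}$$
When $s\subseteq t$, the set $\pi_i[s]$ is an initial segment of $\pi_i[t]$, so this relation is transitive. Finitely many conditions with the same stem have a common extension, so the poset is $\sigma$-centred.

Appending zeros to the stem always gives an extension. So does appending zeros followed by a single $1$ at any sufficiently large position. Let $a$ be the set whose characteristic function is the union of the generic stems. By density:

* $a$ is infinite, and $e_a$ is not dominated by any ground model function;
* $g_i\le^*e_{\pi_i[a]}$ for every $i<\delta$, by (1) and because the conditions with $i\in E$ are dense.

### 3.2. The iteration

Let $\gamma$ be the ordinal product $\lambda\cdot\mu$. It has cardinality $\lambda$ and cofinality $\mu$. We define a finite support iteration $(\mathbb P_\beta,\dot{\mathbb Q}_\beta)_{\beta<\gamma}$ with limit $\mathbb P=\mathbb P_\gamma$.

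The poset $\mathbb Q_0$ consists of the finite partial functions from $\lambda\times\omega$ to $2$. It adds Cohen reals $c_i\in2^\omega$ for $i<\lambda$. From now on,
$$\pi_i(n)=|\{m<n:c_i(m)=1\}|,\qquad d_i(n)=\min\{m\ge n:c_i(m)=1\}.$$
Each $\pi_i$ is a block map.

For $0<\beta<\gamma$ we choose, in the ground model $V$, an ordinal $\delta_\beta$, a sequence $(\dot g^\beta_i)_{i<\delta_\beta}$ of $\mathbb P_\beta$-names for elements of $\omega^\omega$, and one of two types.

* **Type I:** $\delta_\beta<\mu$ and $\dot{\mathbb Q}_\beta=\mathbb Q((\pi_i,\dot g_i^\beta)_{i<\delta_\beta})$.
* **Type II:** $\delta_\beta<\kappa$ and $\dot{\mathbb Q}_\beta=\mathbb Q((\mathrm{id},\dot g_i^\beta)_{i<\delta_\beta})$.

The underlying sets of the iterands lie in $V$. We may therefore take as conditions all finite functions $p$ such that $0\in\operatorname{dom}p\subseteq\gamma$, $p(0)\in\mathbb Q_0$, and
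$$p(\beta)=(s^p_\beta,E^p_\beta)\in2^{<\omega}\times[\delta_\beta]^{<\omega}\qquad\text{for }\beta\in\operatorname{dom}p\setminus\{0\}.$$
Here $q\le p$ means that $\operatorname{dom}q\supseteq\operatorname{dom}p$, $q(0)\supseteq p(0)$, and $q{\restriction}\beta\Vdash q(\beta)\le p(\beta)$ for all $\beta\in\operatorname{dom}p\setminus\{0\}$.

Each $\mathbb P_\beta$ is ccc and has size at most $\lambda$. Since $\lambda^{<\mu}=\lambda$, we can arrange the following for every $\xi<\mu$. Each sequence of fewer than $\mu$ nice $\mathbb P_{\lambda\cdot\xi}$-names for elements of $\omega^\omega$ is used at a type I stage between $\lambda\cdot\xi$ and $\lambda\cdot(\xi+1)$. Each such sequence of length less than $\kappa$ is also used at a type II stage in this interval.

Let $G$ be $\mathbb P$-generic. Put $W=V[G]$ and $V_\xi=V[G\cap\mathbb P_{\lambda\cdot\xi}]$. By the ccc and the regularity of $\mu$, every sequence of fewer than $\mu$ reals in $W$ lies in some $V_\xi$. Consequently
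$$W\models\quad\mathfrak c=\lambda,\quad\mathfrak b\ge\kappa,\quad\text{and }P(\nu)\text{ for all }\nu<\mu.\tag{2}$$

### 3.3. The Cohen reals remain unbounded

**Lemma 3.** *Given $p_0\in\mathbb P$, $i<\lambda$ and $m\in\omega$, there are $p\le p_0$, an integer $N\ge m$ and a finite set $H\subseteq\lambda$ containing $i$, with the following properties. First, $\operatorname{dom}p(0)=H\times N$. Second, for every $\beta\in\operatorname{dom}p$ of type I, the stem $s^p_\beta$ has length $N$, $E^p_\beta\subseteq H$, and*
$$p{\restriction}\beta\Vdash\ \dot g^\beta_j\bigl(|\pi_j[s^p_\beta]|\bigr)\le\pi_j(N)\qquad\text{for all }j\in E^p_\beta.\tag{3}$$

*Proof.* Call $p$ *bounded* if there is $B\in\omega$ such that $p{\restriction}\beta\Vdash\dot g^\beta_j(l)\le B$ whenever $\beta\in\operatorname{dom}p\setminus\{0\}$, $j\in E^p_\beta$, and $l$ is at most the number of ones in $s^p_\beta$.

Bounded conditions are dense in $\mathbb P_\alpha$ for $1\le\alpha\le\gamma$, by induction on $\alpha$. Indeed, let $p\in\mathbb P_\alpha$ and suppose that $\beta=\max\operatorname{dom}p>0$. Extend $p{\restriction}\beta$ in $\mathbb P_\beta$ to decide the finitely many values relevant at $\beta$. Extend further to a bounded condition of $\mathbb P_\beta$, and append $p(\beta)$ unchanged.

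Now take a bounded $p'\le p_0$, with bound $B$. Let $H$ be a finite set containing $i$, all indices mentioned by $p'(0)$, and all the sets $E^{p'}_\beta$. For a sufficiently large $N\ge m$, extend $p'(0)$ to $H\times N$ so that each $c_j$, $j\in H$, has at least $B$ ones below $N$. Pad all stems with zeros to length $N$. The Cohen part now forces $\pi_j(N)\ge B$ for $j\in H$. Since $|\pi_j[s]|$ is at most the number of ones in $s$, (3) follows. ∎

**Lemma 4.** *In $W$, for every $h\in\omega^\omega$, the set $\{i<\lambda:d_i\le^*h\}$ has size less than $\kappa$.*

*Proof.* Work in $V$, and let $\dot h$ be a name for an element of $\omega^\omega$. For a large regular $\theta$, choose $M\prec H(\theta)$ containing $\dot h$ and all the data of the iteration, with $|M|<\kappa$ and $M\cap\kappa\in\kappa$. It suffices to show that $\Vdash d_i\not\le^*\dot h$ for every $i\in\lambda\setminus M$.

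Suppose instead that $i\in\lambda\setminus M$ and that $p$ forces $d_i(n)\le\dot h(n)$ for all $n\ge m$. We may assume that $p,N,H$ are as in Lemma 3. Define $\bar p$ on $\operatorname{dom}p\cap M$ by
$$\bar p(0)=p(0){\restriction}\bigl((H\cap M)\times N\bigr),\qquad\bar p(\beta)=(s^p_\beta,\ E^p_\beta\cap M).$$
This is a condition. It belongs to $M$, since it is built from finitely many elements of $M$.

By elementarity there are $q\in\mathbb P\cap M$ and $v\in\omega$ with $q\le\bar p$ and $q\Vdash\dot h(N)=v$. All ordinals mentioned in $q$ belong to $M$. Choose an integer $L$ greater than $N$, $v$, and the lengths of all stems of $q$.

Define a condition $r$ with domain $\operatorname{dom}p\cup\operatorname{dom}q$ as follows. Let
$$r(0)=p(0)\cup q(0)\cup\{((j,n),0):j\in H\setminus M,\ N\le n<L\}.$$
This is a function, because $q(0)$ extends $\bar p(0)$ and mentions only indices in $M$. For $\beta>0$ in both domains, let
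$$r(\beta)=(s^q_\beta,\ E^q_\beta\cup E^p_\beta).$$
At the remaining coordinates copy $p$ or $q$.

We show by induction on $\alpha\le\gamma$ that $r{\restriction}\alpha$ extends both $p{\restriction}\alpha$ and $q{\restriction}\alpha$. The only nontrivial step is at a nonzero $\beta\in\operatorname{dom}p\cap\operatorname{dom}q$. Note that such a $\beta$ is in $M$. The relation $r(\beta)\le q(\beta)$ is automatic, since the stems agree. To obtain $r{\restriction}\beta\Vdash r(\beta)\le p(\beta)$, we check (1) for the stems $s^p_\beta\subseteq s^q_\beta$ and each $j\in E^p_\beta$.

*Case $j\in M$.* Since $q\le\bar p$, the requirement is forced by $q{\restriction}\beta$, and hence by $r{\restriction}\beta$.

*Case $j\notin M$.* If $\beta$ had type II, then $\delta_\beta\in M\cap\kappa$, and so $j\in\delta_\beta\subseteq M$. Thus $\beta$ has type I, and $j\in H\setminus M$. All new ones of $s^q_\beta$ lie in $[N,L)$, and $r(0)$ forces $\pi_j$ to be constant on this interval. So the only possible element of $\pi_j[s^q_\beta]\setminus\pi_j[s^p_\beta]$ is $k=\pi_j(N)$. If this element is new, then $\pi_j[s^q_\beta]\cap k=\pi_j[s^p_\beta]$. Requirement (1) now follows from (3), since $r{\restriction}\beta\le p{\restriction}\beta$.

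Thus $r\le p,q$. But $i\in H\setminus M$, so $r$ forces $d_i(N)\ge L>v=\dot h(N)$. As $N\ge m$, this contradicts the choice of $p$. ∎

By Lemma 4, the family $\{d_i:i<\kappa\}$ is unbounded in $W$. Also, $\lambda$ is not a union of fewer than $\lambda$ sets of size less than $\kappa$, because either $\kappa<\lambda$ or $\lambda=\kappa$ is regular. So every dominating family has size at least $\lambda$. With (2), this gives
$$W\models\quad\mathfrak b=\kappa\quad\text{and}\quad\mathfrak d=\mathfrak c=\lambda .$$

### 3.4. The final model

Let $\rho\in2^{\omega_1\times\omega}$ be generic over $W$ for the measure algebra. We use these standard facts (see [3, 6]).

* The measure algebra is ccc. For each name $\dot g$ for an element of $\omega^\omega$, there is a ground model $g$ with $\Vdash\dot g\le^*g$.
* Each real of $W[\rho]$ is the value at $\rho{\restriction}(\alpha\times\omega)$, for some $\alpha<\omega_1$, of a Borel function coded in $W$.
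* The sequence $\rho$ is also random over each inner model $V_\xi$.

By the first fact, each sequence of elements of $\omega^\omega$ in $W[\rho]$, of any length, is dominated term by term by a sequence in $W$. Hence $\mathfrak b=\kappa$, $\mathfrak d=\lambda$, and $P(\nu)$ for $\nu<\mu$ all remain true in $W[\rho]$. Counting names gives $\mathfrak c=\lambda$. Lemma 2 and Theorem A yield
$$\mu\le\mathfrak g_{\rm u}\le\operatorname{add}(\mathrm{Men}).$$
Two things remain to be checked in $W[\rho]$.

**The Baire space is a union of $\mu$ Menger sets.** Put $X_\xi=\omega^\omega\cap V_\xi[\rho]$ for $\xi<\mu$. These sets increase, and they cover $\omega^\omega$ by the second fact. No $X_\eta$ is dominating: its members are dominated by functions in $V_\eta$, and $V_{\eta+1}$ contains a function unbounded over $V_\eta$.

Fix $\xi$ and a sequence of open covers of $X_\xi$. After refining, we may assume that the $n$-th cover consists of basic open sets $[\sigma^n_m]$, $m\in\omega$, where $\sigma^n_m\in\omega^{<\omega}$. The array $(\sigma^n_m)$ is coded by a real, so it belongs to $V_\eta[\rho]$ for some $\eta\ge\xi$. For each $x\in X_\xi$, the function $n\mapsto\min\{m:\sigma^n_m\subseteq x\}$ then belongs to $X_\eta$. Choose $g$ that is not dominated by any member of $X_\eta$. The sets $[\sigma^n_m]$ with $m<g(n)$ cover $X_\xi$. So each $X_\xi$ is Menger, and $\operatorname{add}(\mathrm{Men})\le\mu$.

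**The groupwise density number is $\aleph_1$.** This is an argument of Blass [2]. For $\alpha<\omega_1$ let $W_\alpha=W[\rho{\restriction}(\alpha\times\omega)]$, and put
$$\mathcal G_\alpha=\{a\in[\omega]^\omega:\text{no infinite subset of }a\text{ belongs to }W_\alpha\}.$$
These families are open, and their intersection is empty. Each $\mathcal G_\alpha$ has a member $b$, namely the set of codes of the initial segments of any element of $2^\omega\setminus W_\alpha$.

Let $\pi$ be a block map. By the first fact, there is a block map $\varphi\in W$ each of whose fibres contains a fibre of $\pi$. Let $a$ be the union of the infinitely many fibres of $\pi$ contained in $\varphi^{-1}[b]$. If $y\in W_\alpha$ were an infinite subset of $a$, then $\varphi[y]\in W_\alpha$ would be an infinite subset of $b$. Thus $a\in\mathcal G_\alpha$. So every $\mathcal G_\alpha$ is groupwise dense, and $\mathfrak g=\aleph_1$.

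This proves Theorem B. ∎

## 4. Proof of Theorem C

For a sequence of sets $U=(U_n)_{n\in\omega}$, write $U(x)=\{n:x\in U_n\}$. Call $U$ *large on $X$* if $U(x)$ is infinite for all $x\in X$. A set $s\subseteq\omega$ *splits* $a$ if both $a\cap s$ and $a\setminus s$ are infinite. Any family of fewer than $\mathfrak r$ infinite sets is split by a single set. We identify $\mathcal P(\omega)$ with the Cantor set.

The next lemma is a standard interval partition argument; compare [5].

**Lemma 5.** *Let $K\subseteq\mathcal P(\omega)$ be a union of fewer than $\min\{\mathfrak d,\mathfrak r\}$ compact sets. If a sequence $U$ of open sets is large on $K$, then some $s$ splits $U(z)$ for all $z\in K$.*

*Proof.* For each of the given compact sets $C$, choose an increasing $f_C$ with $f_C(n)>n$ such that $U(z)$ meets $[n,f_C(n))$ for all $z\in C$ and all $n$. Choose an increasing $g$, with $g(n)>n$, such that $g\not\le^*f_C\circ f_C$ for every $C$. Put $j_0=0$, $j_{k+1}=g(j_k)$ and $J_k=[j_k,j_{k+1})$.

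If $n\in J_k$ and $f_C(f_C(n))<g(n)$, then either $[n,f_C(n))\subseteq J_k$ or $[f_C(n),f_C(f_C(n)))\subseteq J_{k+1}$. Hence each set
$$A_C=\{k:J_k\cap U(z)\ne\emptyset\text{ for all }z\in C\}$$
is infinite. Take $t$ splitting all the $A_C$, and let $s=\bigcup_{k\in t}J_k$. ∎

Assume $\mathfrak d=\mathfrak r=\mathfrak c$. Enumerate $\mathcal P(\omega)$ as $(z_\alpha)_{\alpha<\mathfrak c}$, and the sequences of open subsets of $\mathcal P(\omega)$ as $(U^\alpha)_{\alpha<\mathfrak c}$. We build increasing chains $(K_\alpha)_{\alpha<\mathfrak c}$ and $(L_\alpha)_{\alpha<\mathfrak c}$ such that $K_\alpha\cap L_\alpha=\emptyset$, and each of $K_\alpha,L_\alpha$ is a union of at most $|\alpha|+\aleph_0$ compact sets.

Let $K_0$ consist of the cofinite sets and $L_0$ of the finite sets. Take unions at limit stages. To pass from $\alpha$ to $\alpha+1$, perform three steps.

1. If $U^\alpha$ is large on $K_\alpha$, use Lemma 5 to choose $s_\alpha$ splitting $U^\alpha(z)$ for all $z\in K_\alpha$. The set $\{z:s_\alpha\text{ splits }U^\alpha(z)\}$ is a $G_\delta$ set containing $K_\alpha$. Add its $\sigma$-compact complement to $L_\alpha$, obtaining $L'$. If $U^\alpha$ is not large on $K_\alpha$, let $L'=L_\alpha$.
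2. If $U^\alpha$ is large on $L'$, choose $t_\alpha$ splitting $U^\alpha(z)$ for all $z\in L'$. Add the $\sigma$-compact set $\{z:t_\alpha\text{ does not split }U^\alpha(z)\}$ to $K_\alpha$, obtaining $K'$. Otherwise let $K'=K_\alpha$.
3. Put $L_{\alpha+1}=L'$ and $K_{\alpha+1}=K'\cup(\{z_\alpha\}\setminus L')$.

Each step preserves disjointness. Thus $K=\bigcup_\alpha K_\alpha$ and $L=\bigcup_\alpha L_\alpha$ partition $\mathcal P(\omega)$.

**Both $K$ and $L$ satisfy $\mathrm{Split}(\Lambda,\Lambda)$.** A large open cover of a set of reals has a countable large subcover. To see this, apply the Lindelöf property, for each $k$, to the cover by intersections of $k$ distinct members.

Enumerate a countable large open cover of $K$ without repetitions. It has the form $(U^\alpha_n\cap K)_{n\in\omega}$ for some $\alpha$, and $U^\alpha$ is large on $K_\alpha$. In step 1, every $z$ for which $s_\alpha$ does not split $U^\alpha(z)$ was put into $L$. So the members indexed by $s_\alpha$ and by $\omega\setminus s_\alpha$ form disjoint large covers of $K$. The argument for $L$ is the same, using $t_\alpha$.

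**The counterexample.** Let $Y=\{\omega\setminus z:z\in L\}$. It is homeomorphic to $L$, so it satisfies $\mathrm{Split}(\Lambda,\Lambda)$. By the choice of $K_0$ and $L_0$, the set $Z=K\cup Y$ consists of infinite sets and contains all cofinite sets. Therefore the sets
$$O_n=\{z\in Z:n\in z\}$$
are pairwise distinct and form a large open cover of $Z$.

Let $s\subseteq\omega$. If $s\in K$, then $\{O_n:n\notin s\}$ does not cover the point $s\in Z$. If $s\in L$, then $\{O_n:n\in s\}$ does not cover the point $\omega\setminus s\in Z$. So this cover does not contain two disjoint subcovers, and $Z$ fails $\mathrm{Split}(\Lambda,\Lambda)$. ∎

## 5. Proof of Theorem D

We first pass from covers to sequences, which may have repetitions.

**Lemma 6.** *Let $X$ be a set of reals satisfying $\mathrm{Split}(\Lambda,\Lambda)$, and let $U$ be a sequence of open subsets of $X$ that is large on $X$. Then $\omega$ has a partition into infinitely many pieces, each of which has infinite intersection with $U(x)$ for every $x\in X$. The same holds for $\mathrm{Split}(\mathcal B_\Lambda,\mathcal B_\Lambda)$ and Borel sets.*

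*Proof.* It suffices to find one set $s$ splitting every $U(x)$. We can then repeat the argument with the subsequence indexed by $\omega\setminus s$, and so on, adding any leftover integers to the first piece.

Let $N$ be the set of $n$ such that $U_n$ is finite and occurs infinitely often in the sequence. Put $T=\bigcup_{n\in N}U_n$. Choose $s_1\subseteq N$ splitting each class $\{m:U_m=U_n\}$, $n\in N$. Any $s$ with $s\cap N=s_1$ splits $U(x)$ for all $x\in T$. So we may assume that $T\ne X$, and then $\omega\setminus N$ is infinite.

For $n\notin N$ let $V_n=U_n\cup T$. This sequence is large on $X$, and each finite set occurs in it only finitely often. Recursively delete one point from each infinite $V_n$, never using the same point twice, so that the resulting infinite sets are pairwise distinct. Leave the finite $V_n$ unchanged.

The new sets $V'_n$ are open (respectively Borel). The map $n\mapsto V'_n$ is finite-to-one, and each point has been deleted at most once. So $\{V'_n:n\notin N\}$ is a large cover, and it contains disjoint large covers $\mathcal V_0,\mathcal V_1$. The set $s_0=\{n\notin N:V'_n\in\mathcal V_0\}$ splits $U(x)$ for every $x\in X\setminus T$. Take $s=s_0\cup s_1$. ∎

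The main point is the following coding lemma.

**Lemma 7.** *Let $X_0,X_1$ be sets of reals, and let $U$ be a sequence of Borel subsets of $X_0\cup X_1$. Suppose that:*

* *for each $e<2$, there is a partition of $\omega$ into infinitely many pieces, each having infinite intersection with $U(x)$ for every $x\in X_e$;*
* *no single set splits $U(x)$ for all $x\in X_0\cup X_1$.*

*Then $X_0$ or $X_1$ has a Borel map onto $2^\omega$.*

*Proof.* Index the pieces of each partition by the countable set $2^{<\omega}\times2$. This gives maps
$$\ell_e:\omega\to2^{<\omega}\times2,\qquad\ell_e(n)=(\sigma_e(n),v_e(n)),$$
such that $\ell_e$ takes every value infinitely often on $U(x)$, for each $x\in X_e$.

Any two binary strings have incomparable one-bit extensions. If they are equal, append different bits. If one is a proper initial segment of the other, extend the shorter one away from the longer. If they are incomparable, any bits will do. So for each $n$ we can fix bits $i_0(n),i_1(n)$ such that
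$$\sigma_0(n)^\frown i_0(n)\quad\text{and}\quad\sigma_1(n)^\frown i_1(n)$$
are incomparable. For $z\in2^\omega$ define $c_z:\omega\to2$ by
$$c_z(n)=\begin{cases}v_e(n)&\text{if }\sigma_e(n)^\frown i_e(n)\subseteq z,\\0&\text{if this holds for neither }e.\end{cases}$$
By incomparability, at most one $e$ qualifies.

For $e,v<2$ define $D_{e,v}:X_e\to2^\omega$ recursively. Given $\tau=D_{e,v}(x){\restriction}k$, put
$$D_{e,v}(x)(k)=1\iff\text{infinitely many }n\in U(x)\text{ satisfy }\ell_e(n)=(\tau,1-v)\text{ and }i_e(n)=0 .$$
By induction on $k$, each coordinate is a Borel function of $x$. So $D_{e,v}$ is Borel.

Fix $z\in2^\omega$. The set $c_z^{-1}(1)$ fails to split some $U(x)$. So there are $e,v<2$ and $x\in X_e$ such that $c_z(n)=v$ for all but finitely many $n\in U(x)$. We claim that $D_{e,v}(x)=z$.

Suppose that $D_{e,v}(x){\restriction}k=z{\restriction}k=\tau$. The set
$$S=\{n\in U(x):\ell_e(n)=(\tau,1-v)\}$$
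is infinite. For all but finitely many $n\in S$ we have $c_z(n)=v\ne v_e(n)$. For these $n$, the string $\tau^\frown i_e(n)$ is not an initial segment of $z$, so $i_e(n)=1-z(k)$. Hence $D_{e,v}(x)(k)=z(k)$, and the claim follows by induction.

We have shown that
$$2^\omega=\bigcup_{e,v<2}D_{e,v}[X_e].\tag{4}$$
Fix a homeomorphism $(p_{e,v})_{e,v<2}:2^\omega\to(2^\omega)^4$. Suppose that each map $p_{e,v}\circ D_{e,v}$ omits some value $w_{e,v}$. Then the point $z$ with $p_{e,v}(z)=w_{e,v}$ for all $e,v$ contradicts (4). So one of these four Borel maps is onto $2^\omega$. ∎

*Proof of Theorem D.* Suppose that $X_0$ and $X_1$ have the splitting property in question, open or Borel, and that their union does not. Then there is a countable large cover of $X_0\cup X_1$, of the appropriate kind, that does not contain two disjoint large covers. Let $U$ enumerate it without repetitions.

No set splits all the $U(x)$, $x\in X_0\cup X_1$. Lemma 6, applied to the traces of $U$ on $X_0$ and on $X_1$, gives the other hypothesis of Lemma 7. So some $X_e$ has a Borel map onto $2^\omega$. This proves part 2.

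In the Borel case, compose with a Borel surjection $2^\omega\to[\omega]^\omega$ to obtain a Borel surjection $f:X_e\to[\omega]^\omega$. Apply Lemma 6 to the Borel sets $\{x\in X_e:n\in f(x)\}$, $n\in\omega$. It yields a single set that splits every infinite subset of $\omega$, which is impossible. This proves part 1. ∎

## 6. Remaining questions

I do not know whether $\mathfrak g_{\rm u}=\operatorname{add}(\mathrm{Men})$ is provable in ZFC. I also do not know whether Theorem D(1) extends to countable unions. By [9, Corollary 2.19], a ZFC proof of that extension would show that $\mathfrak r$ has uncountable cofinality.

## References

1. T. Bartoszyński, S. Shelah, B. Tsaban, *Additivity properties of topological diagonalizations*, J. Symbolic Logic 68 (2003), 1254–1260.
2. A. Blass, *Applications of superperfect forcing and its relatives*, in: Set Theory and its Applications, Lecture Notes in Math. 1401, Springer, 1989, 18–40.
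3. A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010, 395–489.
4. W. G. Fleissner, A. W. Miller, *On Q sets*, Proc. Amer. Math. Soc. 78 (1980), 280–284.
5. A. Kamburelis, B. Węglorz, *Splittings*, Arch. Math. Logic 35 (1996), 263–277.
6. K. Kunen, *Random and Cohen reals*, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 887–911.
7. H. Mildenberger, S. Shelah, B. Tsaban, *Covering the Baire space by families which are not finitely dominating*, Ann. Pure Appl. Logic 140 (2006), 60–71; arXiv:math/0407487.
8. S. Shelah, *Groupwise density cannot be much bigger than the unbounded number*, Math. Logic Quart. 54 (2008), 340–344; arXiv:math/0612353.
9. B. Tsaban, *Additivity numbers of covering properties*, arXiv:math/0604451. Numbering refers to the arXiv version.
10. B. Tsaban, *Selection principles and special sets of reals*, in: Open Problems in Topology II, Elsevier, 2007, 91–108; updated version arXiv:math/0609601.
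11. B. Tsaban, L. Zdomskyy, *Menger's covering property and groupwise density*, J. Symbolic Logic 71 (2006), 1053–1056; arXiv:math/0510680.
12. L. Zdomskyy (Zdomsky), *A semifilter approach to selection principles*, Comment. Math. Univ. Carolin. 46 (2005), 525–539; arXiv:math/0412498.
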